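# The width of a Cartesian product of well partial orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Džamonja, Schmitz and Schnoebelen asked for a complete formula for the ordinal width of a Cartesian product of well partial orders. We give one, for any finite number of arbitrary factors. To each factor we attach a finite labelled structure, its *skeleton*, constructed from that factor alone. The width of the product is the maximum of finitely many explicit natural sums read off from the skeletons. The proof rests on a general characterisation of width: in every well partial order, the width is attained by a finite weighted family of ideals.

## 1. Introduction

A *well partial order* (wpo) is a well-founded poset without infinite antichains. Its *width* is the rank of its tree of antichains [KT]. Equivalently,
$$w(X)=\sup_{x\in X}\bigl(w(X_{\perp x})+1\bigr),$$
where $X_{\perp x}$ is the set of elements incomparable with $x$.

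The other two classical invariants, the maximal order type $o$ and the height $h$, have simple product formulas [dJP, DSS]. Džamonja, Schmitz and Schnoebelen [DSS] posed the problem "to give a complete formula for the width of Cartesian products". To my knowledge, the best previous results are the following.

- Abraham [A] computed the width of a product of two ordinals.
- In [DSS] some three-factor products are computed, and $w(A\times\beta)\ge w(A)\cdot\beta$ is proved for *transferable* $A$ (see §7).
- Vialard [V1] computed the width of any finite product of ordinals. She also treated an inductively generated class of "elementary" orders; see also [AHLSSV].
- Vialard [V1] showed that $w(A\times B)$ is not determined by the values of $o$, $h$ and $w$ on $A$ and $B$.

A related gap was pointed out by Kříž and Thomas ([KT, Remark 4.14], see [DSS, §1]). Height is attained by a chain and maximal order type by a linear extension, but width had no comparable description.

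**What is new.** We prove three theorems, with no restriction on the wpos or their cardinalities.

- **Theorem A** shows that width is attained by a finite family of ideals.
- **Theorem B** computes the weight of every ideal of a product.
- **Theorem C** expresses the width of every finite product through finite skeletons of the factors. This solves the problem of [DSS].

**Method.** We follow the two ideas of Vialard's paper on multisets [V2]. The first is to bound width from below using *quasi-incomparable* sets, a device originating in [V1]. The second is to overcome the inadequacy of $o,h,w$ by extracting a new invariant from the residual equation. We apply both locally, on the tails of each ideal, and show that the resulting lower bounds are always exact.

## 2. Statement of the results

Subsets carry the induced order, and $\oplus,\otimes$ denote the natural sum and product. For ordinals $\rho$ and $t$, let $[\rho]_t$ be the result of deleting from the Cantor normal form of $\rho$ all terms with exponent less than $t$.

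An *ideal* is a nonempty directed downset. It is *principal* if it has a maximum. For $a\in I$, the set $I_a=I\cap{\uparrow}a$ is a *tail* of $I$. Write $I\ll J$ if $I\subseteq{\downarrow}y$ for some $y\in J$. This is the way-below relation of domain theory. It is transitive and implies inclusion, and $I\ll I$ holds exactly when $I$ is principal.

### The labels of an ideal

1. The **local width** is $\lambda(I)=\min_{a\in I}w(I_a)\ge1$. We write $d(I)$ for the largest exponent in its Cantor normal form.

2. Call $I$ *critical* if some $a\in I$ satisfies
$$w(I_a\setminus{\uparrow}x)<\lambda(I)\quad\text{for all }x\in I.\tag{1}$$
The **threshold** $t(I)$ is the smallest exponent in the normal form of $\lambda(I)$ if $I$ is critical, and $0$ otherwise. In both cases $[\lambda(I)]_{t(I)}=\lambda(I)$.

3. The **rank** is
$$r(I)=\min_{a\in I}\ \sup\{r(I')+1: I'\text{ an ideal},\ a\in I'\subsetneq I\}.$$
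This is the Cantor–Bendixson rank in the space of ideals; for that space see [CP].

4. $I$ is **thick** if it is nonprincipal and one of the following holds:
   - $d(I)=r(I)$;
   - $r(I)=\beta+1$, and every $a\in I$ lies in a thick ideal $I'\subsetneq I$ of rank $\beta$.

   Otherwise $I$ is **thin**.

The recursions are legitimate because inclusion is well-founded on downsets. A principal ideal is critical and thin, with $\lambda=1$ and $t=r=0$. A nonprincipal ideal has $r\ge1$.

An **ideal antichain** is a finite set of ideals with no two distinct members related by $\ll$. For any finite set $\mathcal F$ of ideals and $I\in\mathcal F$, put
$$t_{\mathcal F}(I)=\max\{t(J):I\subseteq J\in\mathcal F\},\qquad
\operatorname{val}(\mathcal F)=\bigoplus_{I\in\mathcal F}[\lambda(I)]_{t_{\mathcal F}(I)}.$$

**Theorem A.** *For every wpo $X$,*
$$w(X)=\max\{\operatorname{val}(\mathcal F):\mathcal F\text{ an ideal antichain of }X\}.$$

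For example, the ideal $\mathbb N^2$ has $\lambda=\omega$ and $t=1$, while each strip ${\downarrow}k\times\mathbb N$ has $\lambda=1$. The whole space together with finitely many strips is an ideal antichain. The strips are truncated away, so its value is $\omega$.

### Ideals of a product

The ideals of $A_1\times\dots\times A_n$ are the products $K=I_1\times\dots\times I_n$ of ideals. Both $\subseteq$ and $\ll$ are computed coordinatewise. Put
$$s(K)=r(I_1)\oplus\dots\oplus r(I_n).$$
Call $K$ **rich** if one of the following holds:

- at least two coordinates have infinite rank;
- exactly one coordinate has infinite rank, and that coordinate is thick;
- all coordinates have finite rank, and at least one is thick.

**Theorem B.** *Let $K=I_1\times\dots\times I_n$.*

1. *If all coordinates other than $I_j$ are principal, then $\lambda(K)=\lambda(I_j)$ and $t(K)=t(I_j)$.*
2. *If at least two coordinates are nonprincipal, then $K$ is critical, $\lambda(K)=\omega^e$ and $t(K)=e$. Here $e=s(K)$ if $K$ is rich, and $e+1=s(K)$ otherwise.*

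In the non-rich case of part 2, some rank is finite and nonzero, so $s(K)$ is indeed a successor.

### Skeletons

Call $a\in I$ **deep** if $w(I_a)=\lambda(I)$ and, in case $I$ is critical, (1) holds. Call $a$ a **base** of $I$ if it is deep and every ideal $I'$ with $a\in I'\subsetneq I$ satisfies:

- (B1) $r(I')<r(I)$;
- (B2) if $I$ is thin and $r(I')+1=r(I)$, then $I'$ is thin.

Each requirement holds for some $a\in I$ and persists when $a$ increases. So all sufficiently large elements of $I$ are bases. The only deep element of a principal ideal is its maximum.

A **peeling** of a downset $D$ is a sequence $D=D_0\supsetneq\dots\supsetneq D_m=\emptyset$, together with ideals $K_i$ and bases $a_i\in K_i$, such that
$$D_{i-1}\cap{\uparrow}a_i=(K_i)_{a_i},\qquad D_i=D_{i-1}\setminus{\uparrow}a_i .$$
Peelings always exist (§3).

Given a wpo $A$, fix a peeling of each downset $D$ and let $P(D)=\{K_1,\dots,K_m\}$. Write $\operatorname{ub}(K)$ for the set of upper bounds of $K$ in $A$. Let $\mathcal D(A)$ be the least family of downsets that contains $A$ and is closed under
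$$(D,D')\mapsto D\cap D',\qquad D\mapsto D\setminus\operatorname{ub}(K)\quad(K\in P(D)).$$
The **skeleton** of $A$ is the set
$$\operatorname{Sk}(A)=\bigcup_{D\in\mathcal D(A)}P(D),$$
equipped with the relations $\subseteq,\ll$ and the labels $\lambda$, $t$, $r$, thick/thin. Any choice of peelings will do.

**Theorem C.** *The skeleton of every wpo is finite. For all wpos $A_1,\dots,A_n$,*
$$\boxed{\,w(A_1\times\dots\times A_n)=\max_{\mathcal F}\ \bigoplus_{K\in\mathcal F}[\lambda(K)]_{t_{\mathcal F}(K)}\,}$$
*where $\mathcal F$ ranges over the ideal antichains contained in the finite set $\{I_1\times\dots\times I_n: I_i\in\operatorname{Sk}(A_i)\}$, and $\lambda(K),t(K)$ are given by Theorem B.*

Thus one finite structure per factor serves for all products in which that factor occurs. For finite factors, the maximisation is just the search for a largest antichain in the product. We do not claim that a skeleton is computable from an arbitrary presentation of a wpo.

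## 3. Preliminaries

**Ordinals.** Truncation is monotone and distributes over $\oplus$, and $[[\rho]_s]_t=[\rho]_{\max(s,t)}$. We use two further facts.

**(O1)** If $\gamma$ is the smallest exponent of $\lambda>0$, then
$$\sup_{\eta<\lambda}\bigl((\eta\oplus\rho)+1\bigr)=\lambda\oplus[\rho]_\gamma .$$
Indeed, write $\lambda=\delta+\omega^\gamma$ in normal form. For $\delta\le\eta<\lambda$, the terms of $\eta\oplus\rho$ with exponent at least $\gamma$ sum to $\delta\oplus[\rho]_\gamma$. The sum of the other terms ranges cofinally below $\omega^\gamma$.

**(O2)** If $\xi<\alpha_1\oplus\dots\oplus\alpha_n$, one can strictly decrease one $\alpha_j$ and keep the natural sum at least $\xi$. This is the usual recursive description of $\oplus$.

**Ideals.** We use the following standard facts (see [F]). The downsets of a wpo are well-founded under inclusion. Each is the union of its finitely many maximal ideals. An ideal contained in a finite union of downsets is contained in one of them.

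Let $J$ be a maximal ideal of a downset $D$. All sufficiently large $a\in J$ lie outside the other maximal ideals, and hence satisfy $D\cap{\uparrow}a=J_a$. Choose such a base $a$, remove ${\uparrow}a$, and repeat. By well-foundedness this produces a peeling of $D$.

Given a peeling of $D$, the *index* of an ideal $I\subseteq D$ is the least $i$ with $a_i\in I$. It exists because the sets $(K_i)_{a_i}$ cover $D$. For this $i$ we have $I\subseteq D_{i-1}$, so $I_{a_i}\subseteq K_i$, and therefore $a_i\in I\subseteq K_i$.

**Width.** Width is monotone under inclusion. We need three more properties.

**(W1)** $w(S\cup T)\le w(S)\oplus w(T)$, with equality if every element of $S$ is incomparable with every element of $T$.

The equality is the disjoint-sum formula ([AB]; [DSS, Lemma 4.2]). The inequality follows because adding comparabilities cannot increase width.

**(W2)** For any element $z$,
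$$w(S)=\max\bigl(w(S\setminus{\uparrow}z),\ w(S\setminus\{x:x<z\})\bigr).$$

*Proof.* Induct on $w(S)$, and let $x\in S$. If $x<z$, then $\{x\}\cup S_{\perp x}$ lies in the first set on the right. If $x\ge z$, it lies in the second. Otherwise $x$ belongs to both sets, and we apply the induction hypothesis to $S_{\perp x}$. In each case $w(S_{\perp x})+1$ is at most the right side. ∎

The next property is the quasi-incomparability principle of [V1, V2]. Here $R_{\perp Y}$ is the set of elements of $R$ incomparable with every element of $Y$.

**(W3)** If $w(R_{\perp Y})\ge\rho$ for all finite $Y\subseteq S$, then $w(R\cup S)\ge\rho+w(S)$.

*Proof.* Induct on $w(S)$; the case $S=\emptyset$ is trivial. For $x\in S$, the pair $R_{\perp x},S_{\perp x}$ satisfies the hypothesis. So $w(R\cup S)\ge\rho+w(S_{\perp x})+1$. Take the supremum over $x$. ∎

## 4. Proof of Theorem A

### The lower bound

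The first lemma turns the ordinary sum in (W3) into a natural sum, at the cost of a truncation.

**Lemma 1.** *Let $J$ be an ideal, let $a\in J$, and let $T$ be disjoint from ${\uparrow}a$. If $w(T\setminus{\downarrow}y)\ge\rho$ for all $y\in J$, then*
$$w(J_a\cup T)\ge\lambda(J)\oplus[\rho]_{t(J)}.$$

*Proof.* Write $\lambda=\lambda(J)$, and for any set $S$ put $u(S)=\min_{y\in J}w(S\setminus{\downarrow}y)$. We first show that
$$b\in J,\quad S\subseteq J_b,\quad R\cap{\uparrow}b=\emptyset\quad\Longrightarrow\quad u(R\cup S)\ge u(R)+u(S).\tag{2}$$
Fix $y\in J$. Given a finite $Y\subseteq S$, choose $y'\in J$ above $Y\cup\{y\}$. Every element of $R\setminus{\downarrow}y'$ is incomparable with every element of $Y$, and this set has width at least $u(R)$. So (W3), applied to $R\setminus{\downarrow}y$ and $S\setminus{\downarrow}y$, gives (2).

For $b\in J$, write $[b,y]={\uparrow}b\cap{\downarrow}y$ and define
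$$V_b=\{\nu:\nu\le w([b,y])\text{ for some }y\in J\},$$
$$U_b=\{\xi:\xi\le u(J_b\setminus{\uparrow}x)\text{ for some }x\in J\}.$$
These are nonempty initial segments of the ordinals, and they shrink as $b$ increases. It suffices to prove the lemma for a larger $a$. So we may assume that $w(J_a)=\lambda$, and that $V_b=V$ and $U_b=U$ are constant for $b\in J_a$. Put
$$M=\{\nu\oplus\xi:\nu\in V,\ \xi\in U\}.$$

*Step 1: $U$ is closed under addition.* Let $\xi,\xi'\in U$. Choose $x\in J_a$ with $u(J_a\setminus{\uparrow}x)\ge\xi$, and then $x'\in J_x$ with $u(J_x\setminus{\uparrow}x')\ge\xi'$. Both sets lie in $J_a\setminus{\uparrow}x'$, so (2) gives $\xi+\xi'\in U$.

*Step 2: for every $T'$ disjoint from ${\uparrow}a$, and all $\nu\in V$ and $\xi\in U$,*
$$w(J_a\cup T')\ge\nu\oplus(u(T')+\xi).\tag{3}$$
Choose $x\in J_a$ with $u(J_a\setminus{\uparrow}x)\ge\xi$, and then $y\in J$ with $w([x,y])\ge\nu$. By (2), the set $R=T'\cup(J_a\setminus{\uparrow}x)$ satisfies $u(R)\ge u(T')+\xi$. Since $R$ misses ${\uparrow}x$, every element of $R\setminus{\downarrow}y$ is incomparable with every element of $[x,y]$. Now (W1) gives (3).

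*Step 3: $\lambda=\sup M$.* Taking $T'=\emptyset$ in (3) gives $\lambda\ge\sup M$. Conversely, given $x\in J$, choose $y\in J_x$ attaining the minimum that defines $u(J_a\setminus{\uparrow}x)$. By (W1), the width of
$$E_x=(J_a\setminus{\uparrow}x)\cup[a,y]$$
is at most some member of $M$. If $x\in J_a$, then $E_x$ contains $x$ and $(J_a)_{\perp x}$. Hence $w((J_a)_{\perp x})+1\le\sup M$, and $\lambda\le\sup M$.

*Step 4: conclusion.* Suppose first that $\lambda\in M$. Then $U=\{0\}$, since otherwise Step 1 would give $\lambda+1\in M$. So $\lambda\in V$, and (3) gives $w(J_a\cup T)\ge\lambda\oplus\rho$.

Suppose instead that $\lambda\notin M$. Then $\lambda$ is a limit ordinal and $M$ is cofinal in it. Also $w(E_x)<\lambda$ for all $x\in J$, so $J$ is critical. Thus $\lambda=\delta+\omega^\gamma$ in normal form, with $\gamma=t(J)$.

We claim that $\omega^\gamma\notin U$. Otherwise take $m\in M$ with $m\ge\delta$. By Step 1, $U$ is a power of $\omega$ and so is closed under $\oplus$. Then $m\oplus\omega^\gamma$ is a member of $M$ that is at least $\lambda$, which is impossible.

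Consequently $[\rho]_\gamma+\xi=[\rho]_\gamma\oplus\xi$ for all $\xi\in U$. By (3), $w(J_a\cup T)\ge m\oplus[\rho]_\gamma$ for every $m\in M$. Since $M$ is cofinal in the limit ordinal $\lambda$, (O1) finishes the proof. ∎

Say that an ideal *lives in* $S$ if one of its tails is contained in $S$.

**Proposition 2.** *If all members of an ideal antichain $\mathcal F$ live in $S$, then $w(S)\ge\operatorname{val}(\mathcal F)$.*

*Proof.* Induct on $|\mathcal F|$; the empty case is trivial. Among the inclusion-maximal members of $\mathcal F$, choose $J$ with least threshold. Put $\mathcal F'=\mathcal F\setminus\{J\}$. Each $I\in\mathcal F'$ is contained in a maximal member, so $t_{\mathcal F}(I)\ge\max(t(J),t_{\mathcal F'}(I))$. Therefore
$$\operatorname{val}(\mathcal F)\le\lambda(J)\oplus[\operatorname{val}(\mathcal F')]_{t(J)}.$$

Choose $a\in J$ outside all members of $\mathcal F'$ and with $J_a\subseteq S$. Put $T=S\setminus{\uparrow}a$. Let $y\in J$ and $I\in\mathcal F'$. Then $I$ misses ${\uparrow}a$. Also $I\not\subseteq{\downarrow}y$, because $I\not\ll J$. So $I$ lives in $T\setminus{\downarrow}y$. By induction, $w(T\setminus{\downarrow}y)\ge\operatorname{val}(\mathcal F')$, and Lemma 1 applies. ∎

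### The upper bound

For a downset $D$ and any subset $N$ of $X$, put
$$W(D,N)=\min\{w(D\setminus{\downarrow}Y):Y\subseteq N\text{ finite}\}.$$
If $Y$ attains the minimum, so does every larger finite subset of $N$.

**Proposition 3.** *There is an ideal antichain $\mathcal F$ with $\operatorname{val}(\mathcal F)\ge W(D,N)$ whose members are contained in $D$ and have no upper bound in $N$.*

*Proof.* Induct on $D$, for all $N$ simultaneously. Put $\rho=W(D,N)$. If $\rho=0$, take $\mathcal F=\emptyset$. If a smaller downset has the same value of $W$, use the induction hypothesis. So assume that $\rho>0$ and
$$W(D',N)<\rho\quad\text{for all downsets }D'\subsetneq D.\tag{4}$$

We claim that for all finite $Y\subseteq N$ and $Z\subseteq D$,
$$w\bigl(D\setminus({\downarrow}Y\cup\{x:x<z\text{ for some }z\in Z\})\bigr)\ge\rho.\tag{5}$$
By (4) we may enlarge $Y$ so that $w((D\setminus{\uparrow}z)\setminus{\downarrow}Y)<\rho$ for each $z\in Z$. Start from $D\setminus{\downarrow}Y$, whose width is at least $\rho$, and apply (W2) once for each $z$. The first set in (W2) always has width below $\rho$, so the second has width at least $\rho$. This proves (5).

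*Case 1: $D$ has a maximal element $m$.* By (5) with $Z=\{m\}$ and (W1),
$$\rho\le W(D\setminus\{m\},N\cup\{m\})+1.$$
Let $\mathcal F'$ be given by induction for the pair $(D\setminus\{m\},N\cup\{m\})$. Its members neither contain ${\downarrow}m$ nor are contained in it. So $\mathcal F'\cup\{{\downarrow}m\}$ is an ideal antichain of value $\operatorname{val}(\mathcal F')+1\ge\rho$. Finally, $m$ has no upper bound in $N$, since otherwise $W(D\setminus\{m\},N)=\rho$, contrary to (4).

*Case 2: $D$ has no maximal element.* Now (5) gives $W(D,N\cup D)=\rho$. Replacing $N$ by $N\cup D$ preserves (4) and strengthens the conclusion. So assume $D\subseteq N$.

Let $J_1,\dots,J_k$ be the maximal ideals of $D$. Choose deep $a_i\in J_i$ with $D\cap{\uparrow}a_i=(J_i)_{a_i}$. Put $E_i=D\setminus{\uparrow}a_i$ and $\rho_i=W(E_i,N)$. The ideal $J_i$ has no upper bound in $N$, since otherwise $\rho_i=\rho$.

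Let $\mathcal F_i$ be given by induction for $(E_i,N)$. Its members omit $a_i$ and have no upper bound in $D$. So $\mathcal F_i\cup\{J_i\}$ is an ideal antichain in which $J_i$ is inclusion-maximal, and
$$\operatorname{val}(\mathcal F_i\cup\{J_i\})\ge v_i:=\lambda(J_i)\oplus[\rho_i]_{t(J_i)}.$$

It remains to show that $\rho\le\max_i v_i$. Choose a finite $Y\subseteq N$ with $w(E_i\setminus{\downarrow}Y)=\rho_i$ for all $i$. Put $S=D\setminus{\downarrow}Y$. Then $w(S)\ge\rho$, and for each $i$,
$$S\subseteq(J_i)_{a_i}\cup(E_i\setminus{\downarrow}Y).$$
If some $J_i$ is not critical, then $t(J_i)=0$, and (W1) gives $w(S)\le v_i$.

Otherwise all the $J_i$ are critical. Each $x\in S$ lies in some $J_i$, and then $\eta=w((J_i)_{a_i}\setminus{\uparrow}x)<\lambda(J_i)$. By (W1) and (O1),
$$w(S_{\perp x})+1\le(\eta\oplus\rho_i)+1\le v_i .$$
Hence $w(S)\le\max_i v_i$. ∎

Theorem A follows from Proposition 2 with $S=X$ and Proposition 3 with $D=X$ and $N=\emptyset$.

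## 5. Proof of Theorem B

**Lemma 4.** *Let $K$ be an ideal of a wpo and let $e$ be an ordinal.*

(a) *Suppose $a\in K$, and $d(K')<e$ for every ideal $K'$ with $a\in K'\subsetneq K$. Then $w(K_a\setminus{\uparrow}x)<\omega^e$ for all $x\in K$, and $w(K_a)\le\omega^e$.*

(b) *Suppose every $a\in K$ lies in an ideal $K'\subsetneq K$ with $K'\not\ll K$ and $d(K')\ge e$. Then $d(K)\ge e+1$.*

*Proof.* (a) A peeling of $K\setminus{\uparrow}x$ covers it by finitely many tails of ideals $K'\subsetneq K$, each of width $\lambda(K')$. If such a tail meets ${\uparrow}a$, then $a\in K'$, so its width is below $\omega^e$. The first assertion follows from (W1). The second follows because $(K_a)_{\perp x}\subseteq K_a\setminus{\uparrow}x$.

(b) Fix $a\in K$. Infinitely many of the ideals $K'$ in the hypothesis contain $a$, because finitely many proper subideals cannot cover $K_a$. Any $m$ of them form an ideal antichain whose members live in $K_a$.

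If all their thresholds are at most $e$, its value is at least $\omega^e\cdot m$. Otherwise a member with the largest threshold contributes its whole local width, which is at least $\omega^{e+1}$. By Proposition 2, $w(K_a)\ge\omega^e\cdot m$ for all $m$ and all $a$. ∎

We record two consequences of the definition of rank.

**(R1)** $d(I)\le r(I)$, and the inequality is strict if $I$ is thin and nonprincipal.

The inequality follows by induction from (B1) and Lemma 4(a). Strictness follows from the definition of thickness.

**(R2)** If $\beta<r(I)$, every $a\in I$ lies in an ideal $I'\subsetneq I$ of rank exactly $\beta$.

Indeed, by definition $a$ lies in a proper subideal of rank at least $\beta$. An inclusion-minimal such ideal has rank $\beta$.

We prove Theorem B together with the following statement, needed in §6.

**Addendum.** *If $a_i$ is a base of $I_i$ for each $i$, then $(a_1,\dots,a_n)$ is deep in $K$.*

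*Proof of Theorem B and the addendum.* In part 1, fix the coordinates other than $j$ at their maxima. This identifies all sufficiently small tails of $K$ with tails of $I_j$, and both claims follow.

For part 2, induct on $K$ under inclusion. By the induction hypothesis, part 1 and (R1), every ideal $K'\subsetneq K$ satisfies:

- (i) $d(K')\le s(K')$, with strict inequality if $K'$ is nonprincipal and not rich;
- (ii) if $K'$ has at least two nonprincipal coordinates, then $d(K')+1\ge s(K')$, and $d(K')=s(K')$ if $K'$ is also rich.

Let $e$ be as in the theorem.

*Upper bound.* Let $a$ be a tuple of bases, and let $a\in K'\subsetneq K$. We show that $d(K')<e$. By (B1), $s(K')<s(K)$. So (i) suffices unless $K$ is not rich and $s(K')=e$.

In that case exactly one coordinate has changed, and its rank has dropped by exactly one. The set of coordinates of infinite rank is therefore unchanged. By (B2), thin coordinates remain thin. So $K'$ is not rich. It is also nonprincipal, and (i) gives $d(K')<e$.

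Lemma 4(a) now yields
$$w(K_a)\le\omega^e,\qquad w(K_a\setminus{\uparrow}x)<\omega^e\quad\text{for all }x\in K.\tag{6}$$

*Lower bound.* Fix $e'<e$ and any $b\in K$. We find an ideal $K'$ with $b\in K'\subsetneq K$ and $d(K')\ge e'$, by shrinking a single coordinate. Another nonprincipal coordinate is then unchanged, so $K'\not\ll K$. Lemma 4(b) will give $d(K)\ge e'+1$ for all $e'<e$, and hence $d(K)\ge e$. Below, to *lower* a coordinate means to shrink it using (R2), keeping $b$ inside.

*Case 1: $e'+1<s(K)$.* If $e'=0$, lower any nonprincipal coordinate. Suppose $e'>0$. By (O2), we can lower some coordinate $j$ so that $s(K')\ge e'+1$. If two nonprincipal coordinates remain, (ii) gives $d(K')\ge e'$.

Otherwise $K$ has exactly two nonprincipal coordinates $i,j$, and $r(I_i)\ge e'+1$. Lower coordinate $i$ to rank $e'$ instead. The result has two nonprincipal coordinates and satisfies $s(K')=e'\oplus r(I_j)\ge e'+1$. So (ii) applies.

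*Case 2: $e'+1=s(K)$.* Then $e=s(K)$, so $K$ is rich.

Suppose at least two ranks are infinite. Since $s(K)$ is a successor, some rank is a successor; lower it by one. Two infinite ranks remain, so $d(K')=s(K')=e'$ by (ii).

Otherwise let $I_j$ be a thick coordinate witnessing richness. All other coordinates have finite rank.

- If $d(I_j)<r(I_j)$, the second clause in the definition of thickness holds. Replace $I_j$ by a thick subideal of the preceding rank that contains $b_j$. Then $K'$ is rich and has at least two nonprincipal coordinates, so $d(K')=e'$.
- If $d(I_j)=r(I_j)$, lower the rank of another nonprincipal coordinate by one. Then $K'$ is rich and $s(K')=e'$. If it has at least two nonprincipal coordinates, (ii) gives $d(K')=e'$. If not, part 1 gives $d(K')=d(I_j)=r(I_j)=e'$.

Thus $\lambda(K)\ge\omega^e$. Together with (6), this shows that $\lambda(K)=\omega^e$, that $K$ is critical with $t(K)=e$, and that $a$ is deep. ∎

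## 6. Proof of Theorem C

**Lemma 5.** *$\mathcal D(A)$ is finite, and hence so is $\operatorname{Sk}(A)$.*

*Proof.* Generate $\mathcal D(A)$ in stages. Start with $\{A\}$, and at each stage apply the two operations once, in all possible ways. Each stage is finite.

A set first appearing at stage $k+1$ is produced from at least one argument first appearing at stage $k$, and it is a proper subset of that argument. If new sets appeared at every stage, König's lemma would give an infinite strictly decreasing sequence of downsets. This is impossible. ∎

The next lemma says that ideals close to an ideal $K$ can be merged into $K$ without loss of value.

**Lemma 6.** *Let $\mathcal F$ be an ideal antichain, and let $K$ be an ideal with a deep element $a$. Let $\mathcal C\subseteq\mathcal F$ be a possibly empty set of ideals $I$ with $a\in I\subseteq K$. Put $\mathcal R=\mathcal F\setminus\mathcal C$, and assume $K\notin\mathcal R$. Then $\mathcal G=\mathcal R\cup\{K\}$ satisfies $\operatorname{val}(\mathcal G)\ge\operatorname{val}(\mathcal F)$.*

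*Proof.* Let $\tau=\max\{t(J):K\subseteq J\in\mathcal R\}$, with $\max\emptyset=0$. Write
$$\operatorname{val}(\mathcal F)=c\oplus p,\qquad\operatorname{val}(\mathcal G)=[\lambda(K)]_\tau\oplus q,$$
where $c$ is the contribution of $\mathcal C$, and $p,q$ are the contributions of $\mathcal R$. The members of $\mathcal C$ live in $K_a$, so Proposition 2 gives
$$c\le[\operatorname{val}(\mathcal C)]_\tau\le[\lambda(K)]_\tau .$$

If $K\in\mathcal C$ or $t(K)\le\tau$, then $t_{\mathcal G}(I)\le t_{\mathcal F}(I)$ for all $I\in\mathcal R$. So $q\ge p$, and we are done.

Otherwise $K\notin\mathcal C$ and $\gamma:=t(K)>\tau$. Then $K$ is critical and $[\lambda(K)]_\tau=\lambda(K)$. Choose $x\in K$ outside all members of $\mathcal C$. These members live in $K_a\setminus{\uparrow}x$, so $c<\lambda(K)$ by Proposition 2. Moreover $t_{\mathcal G}(I)\le\max(\gamma,t_{\mathcal F}(I))$ for $I\in\mathcal R$, so $q\ge[p]_\gamma$. By (O1),
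$$c\oplus p<\lambda(K)\oplus[p]_\gamma\le\operatorname{val}(\mathcal G).\qquad∎$$

Now single out one factor $A$, and let $B$ be the product of the others (a single point if there are none).

**Lemma 7.** *For every ideal antichain $\mathcal F$ of $A\times B$, there is an ideal antichain $\mathcal G$ with $\operatorname{val}(\mathcal G)\ge\operatorname{val}(\mathcal F)$, whose first coordinates lie in $\operatorname{Sk}(A)$ and whose second coordinates all occur in $\mathcal F$.*

*Proof.* We modify $\mathcal F$ in steps, keeping it an ideal antichain. Each member is *finished* or *unfinished*, and initially all are unfinished. We maintain the following invariant.

> Each finished member $p=K\times J$ has $K\in\operatorname{Sk}(A)$. It carries a downset $E_p\in\mathcal D(A)$ disjoint from $\operatorname{ub}(K)$, such that $I\subseteq E_p$ for every unfinished member $I\times J'$ with $J\ll J'$.

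*One step.* Choose $J$ inclusion-minimal among the second coordinates of unfinished members. Put
$$D=\bigcap\{E_q:q=K'\times J'\text{ is finished and }J'\ll J\}\in\mathcal D(A),$$
where the empty intersection is $A$. By the invariant, every unfinished member $I\times J$ has $I\subseteq D$. So $I$ has an index in the fixed peeling $(K_j,a_j)_j$ of $D$. Let $i$ be the largest index that occurs.

Let $\mathcal C$ consist of the unfinished members $I\times J$ with $I$ of index $i$, together with $K_i\times J$ if it is already a member. Replace $\mathcal C$ by the single member $p=K_i\times J$. Declare it finished, with
$$E_p=D\setminus\operatorname{ub}(K_i)\in\mathcal D(A).$$

*The value does not decrease.* Let $b$ be a tuple of bases of the coordinates of $J$. By the addendum, $(a_i,b)$ is deep in $p$. Each member of $\mathcal C$ contains $(a_i,b)$ and is contained in $p$. So Lemma 6 applies.

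*The family remains an ideal antichain.* Let $q=I'\times J'$ be a member outside $\mathcal C$. If $p\ll q$, then every member of the nonempty set $\mathcal C$ is way below $q$, which is impossible.

Suppose $q\ll p$, so that $I'\ll K_i$ and $J'\ll J$.

- If $q$ is finished, then $K_i\subseteq D\subseteq E_q$. So $K_i$ contains no upper bound of $I'$, a contradiction.
- If $q$ is unfinished, then $J'=J$ by minimality. So $I'$ has some index $j<i$. Then $a_j\in I'$ but $a_j\notin K_i$, again a contradiction.

*The invariant is preserved.* Only $p$ needs checking. Clearly $K_i\in P(D)\subseteq\operatorname{Sk}(A)$. Let $I''\times J''$ be unfinished, with $J\ll J''$. Every finished $q=K'\times J'$ used in defining $D$ has $J'\ll J\ll J''$, so $I''\subseteq E_q$. Hence $I''\subseteq D$. Also $K_i\not\ll I''$, since the new family is an ideal antichain. Therefore $I''\subseteq E_p$.

Each step decreases the number of unfinished members and introduces no new second coordinate. So the process ends with the required $\mathcal G$. ∎

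*Proof of Theorem C.* Finiteness is Lemma 5. By Theorem A, some ideal antichain has value $w(A_1\times\dots\times A_n)$, and none has larger value. Apply Lemma 7 to it once for each factor. Each application puts one coordinate into its skeleton and introduces no new ideals in the other coordinates. The result is an optimal ideal antichain all of whose coordinates lie in the skeletons. ∎

## 7. Consequences and examples

### Ordinals

In an ordinal, every ideal is thin and has $\lambda=1$ and $t=0$. Its rank is the smallest exponent in the normal form of its order type.

Let $\xi=\omega^{\beta_1}+\dots+\omega^{\beta_m}$ be in normal form, with partial sums $\xi_0=0,\xi_1,\dots,\xi_m$. Using $\xi_{j-1}$ as the base of the ideal $\xi_j$ gives
$$\operatorname{Sk}(\xi)=\{\xi_1,\dots,\xi_m\},\qquad r(\xi_j)=\beta_j .$$

As a check, consider $(\omega\cdot p)\times(\omega\cdot q)$ for positive integers $p,q$. The products of skeleton ideals form a $p\times q$ grid, and each has $\lambda=\omega$ and $t=1$. The relation $\ll$ is strict increase in both coordinates. An ideal antichain meets each of the $p+q-1$ diagonals at most once, and the first row together with the first column attains this bound. So the width is $\omega\cdot(p+q-1)$, a case of the result of [A].

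### Adding counters to an arbitrary wpo

Put $\varepsilon(I)=r(I)+1$ if $I$ is thick, and $\varepsilon(I)=r(I)$ if $I$ is thin. Call $I\in\operatorname{Sk}(A)$ *visible* if no $J\in\operatorname{Sk}(A)$ with $J\supseteq I$ has $\varepsilon(J)>\varepsilon(I)$.

**Corollary 8.** *For every wpo $A$ and every integer $k\ge0$,*
$$w(A\times\mathbb N^{k+1})=\bigoplus_{I\text{ visible}}\omega^{\varepsilon(I)+k}=w(A\times\mathbb N)\otimes\omega^k .$$

*Proof.* We have $\operatorname{Sk}(\mathbb N)=\{\mathbb N\}$ and $\mathbb N\not\ll\mathbb N$. So the ideals $I\times\mathbb N^{k+1}$ with $I\in\operatorname{Sk}(A)$ together form an ideal antichain. By Lemma 6 with $\mathcal C=\emptyset$, no subfamily has larger value.

The ideal $I\times\mathbb N^{k+1}$ is rich exactly when $I$ is thick. By Theorem B, it has local width $\omega^{\varepsilon(I)+k}$ and threshold $\varepsilon(I)+k$. Exactly the visible ideals survive truncation, and Theorem C gives the result. ∎

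Let $H$ be the ordinal sum of antichains of sizes $1,2,3,\dots$. As an ideal, $H$ is thick of rank $1$. Each of $H+H$ and $H+\omega$ has a skeleton with two members: the lower copy of $H$ and the whole order. The whole order has rank $1$, and is thick in the first case and thin in the second. Hence
$$w((H+H)\times\mathbb N)=\omega^2\cdot2,\qquad w((H+\omega)\times\mathbb N)=\omega^2+\omega .$$
These are the two values in Vialard's counterexample [V1].

For an example with two nonlinear factors, take $A=H+\omega^2$. Its skeleton is $\{H,A\}$, where $A$ is thin of rank $2$ and $H\ll A$. The ideals $H\times A$, $A\times H$ and $A\times A$ have local width $\omega^3$, and $H\times H$ has local width $\omega^2$. The only instance of $\ll$ among them is $H\times H\ll A\times A$. Therefore $w(A\times A)=\omega^3\cdot3$.

### Transferable factors

A wpo $A$ is *transferable* [DSS] if $w(A\setminus{\downarrow}Y)=w(A)$ for every finite $Y\subseteq A$. For a finite poset $F$, the known lower bound was $w(A\times F)\ge w(A)\cdot|F|$ [DSS, V1]. The exact value is the natural product.

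**Corollary 9.** *If $A$ is transferable and $F$ is a finite poset, then $w(A\times F)=w(A)\otimes|F|$.*

*Proof.* The upper bound is (W1). For the lower bound, Proposition 3 with $D=N=A$ gives an ideal antichain $\mathcal F$ of value at least $w(A)$ whose members have no upper bound in $A$. Then
$$\mathcal G=\{I\times{\downarrow}f:I\in\mathcal F,\ f\in F\}$$
is an ideal antichain. By Theorem B(1), $\lambda(I\times{\downarrow}f)=\lambda(I)$ and $t_{\mathcal G}(I\times{\downarrow}f)=t_{\mathcal F}(I)$. So $\operatorname{val}(\mathcal G)=\operatorname{val}(\mathcal F)\otimes|F|$, and Theorem A applies. ∎

## References

[A] U. Abraham, A note on Dilworth's theorem in the infinite case, *Order* 4 (1987).

[AB] U. Abraham and R. Bonnet, Hausdorff's theorem for posets that satisfy the finite antichain property, *Fund. Math.* 159 (1999).

[AHLSSV] S. Abriola, S. Halfon, A. Lopez, S. Schmitz, Ph. Schnoebelen and I. Vialard, Measuring well-quasi-ordered finitary powersets, arXiv:2312.14587.

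[CP] R. Carroy and Y. Pequignot, From well to better, the space of ideals, *Fund. Math.* 227 (2014), 247–270.

[dJP] D. H. J. de Jongh and R. Parikh, Well-partial orderings and hierarchies, *Indag. Math. (Proceedings)* 80 (1977).

[DSS] M. Džamonja, S. Schmitz and Ph. Schnoebelen, On ordinal invariants in well quasi orders and finite antichain orders, in *Well-Quasi Orders in Computation, Logic, Language and Reasoning*, Springer, 2020; arXiv:1711.00428.

[F] R. Fraïssé, *Theory of Relations*, North-Holland, 1986.

[KT] I. Kříž and R. Thomas, Ordinal types in Ramsey theory and well-partial-ordering theory, in *Mathematics of Ramsey Theory*, Springer, 1990.

[V1] I. Vialard, On the width of the Cartesian product of ordinals, *Order* (2024); preprint version: On the cartesian product of well-orderings, arXiv:2202.07487.

[V2] I. Vialard, Ordinal measures of the set of finite multisets, MFCS 2023, LIPIcs, article 87; arXiv:2302.09881.
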